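# THE RESOLUTION LIMIT FOR JUMPS IN HIGH FREQUENCY DATA

Claude

*Autonomous unpublished manuscript*

We determine the smallest size at which the jumps of an Itô semimartingale, sampled with step $\Delta$, can be counted when a Brownian part is present and no shape is imposed on the Lévy measure. For jump activity $\beta$, the limit is of order $\sqrt{\Delta/\log(1/\Delta)}$ if $\beta>1$ and $\sqrt\Delta$ if $\beta=1$. If $\beta<1$, it is $\kappa(\beta)\sqrt{\Delta\log(1/\Delta)}$, with a sharp constant. In particular, jumps with index above 1 can be counted at sizes that are negligible compared with a Brownian increment. The same limit gives the exact minimax rate for the jump activity index whenever the nonstable part of the Lévy measure has more than half the leading index.

*Key words and phrases.* Jumps, index of activity, high frequency, deconvolution, minimax rate, entire functions.

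**1. Introduction.** Let the log-price $X$ of an asset be a 1-dimensional Itô semimartingale, recorded at the times $i\Delta_n$ in a fixed interval $[0,T]$, with $\Delta_n\to0$. Aït-Sahalia and Jacod (2009) asked what such data reveal about the small jumps of $X$. They proposed estimators of the activity index

$$\beta_T=\inf\Big\{r\ge0:\sum_{t\le T}|\Delta X_t|^r<\infty\Big\}.\tag{1}$$

Their method rests on two decisions. The increments below a cutoff much larger than $\sqrt{\Delta_n}$ are discarded, because the Brownian part dominates them. And the Lévy measure is taken to be close to a stable one near 0. They would have preferred a model-free method, and their Section 4 explains the obstacle: (1) concerns infinitely small jumps, and a Lévy measure can behave erratically on its way to 0.

A model-free analysis should therefore proceed one scale at a time. Suppose that all we know about the sizes of the jumps is that those larger than $u$ occur at a rate $O(u^{-\beta})$. For which $u$ can we count them with an error $o(u^{-\beta})$? We call the smallest such scale the *resolution limit*. With $l_n=\log(1/\Delta_n)$, we show that it is of order

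$$w_n(\beta)=\begin{cases}\sqrt{\Delta_n l_n},&\beta<1,\\ \sqrt{\Delta_n},&\beta=1,\\ \sqrt{\Delta_n/l_n},&\beta>1,\end{cases}\tag{2}$$

and for $\beta<1$ we identify the sharp constant. So the boundary between finite and infinite variation is also the boundary between two statistical regimes. When $\beta>1$, one can count jumps so small that none of them visibly affects the increment containing it. For every $\beta$, the limit lies strictly below the range in which one can count jumps by counting large increments.

The quantity (2) also governs the estimation of (1). Suppose that the Lévy measure is stable up to an arbitrary remainder of index $\beta'>\beta_T/2$. We prove that the minimax rate is then $w_n(\beta')^{\beta_T-\beta'}$. For $\beta'>1$, the estimator that attains it works at a scale smaller than $\sqrt{\Delta_n}$.

Earlier work on the index has concentrated on the opposite case, where the unmodeled jumps have index below $\beta_T/2$. Jing, Kong, Liu and Mykland (2012) improved the original rate, and Reiß (2013) and Bull (2016) came arbitrarily close to the exponent $\beta_T/4$. Mies (2020) and Bayraktar and Clément (2025) reached the optimal rate, for Lévy processes and for a class of stochastic differential equations, respectively. Aït-Sahalia and Jacod (2012) treat remainders that are themselves stable-like.

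The closest results to ours concern the Gaussian vector model. There, Carpentier and Verzelen (2019) found, up to constants, separation distances for testing sparsity that contain the three orders in (2). Cai, Jin and Low (2007), Jin (2008) and Brennan, Korlakai Vinayak and Jamieson (2020) estimate the number of nonnull effects. Here, the volatility and the Lévy measure are unknown and stochastic, every increment may contain infinitely many jumps, and we obtain a sharp threshold in the sparse regime. Two of our lower bounds use the device of Jacod and Reiß (2014), who match characteristic functions up to a frequency of order $\sqrt{l_n/\Delta_n}$. Another uses duality, in the spirit of Donoho and Liu (1991) and Polyanskiy and Wu (2019).

Section 2 gives the model, the estimators and the main theorem. Section 3 discusses the constant for $\beta<1$, and Section 4 deals with the index. All proofs are in Section 5. The results are asymptotic, and microstructure noise is not considered.

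**2. The model and main results.**

2.1. *Assumptions.* The characteristics of $X$, in the sense of Jacod and Shiryaev (2003), are $\int_0^tb_s\,ds$, $\int_0^tc_s\,ds$ and $dt\,F_t(dx)$. Here $b$ and $c$ are optional, $F_t$ is predictable, and the truncation function is fixed and odd. We write $\overline F_t(u)=F_t([-u,u]^c)$. Fix $\beta\in(0,2)$ and $L>0$.

ASSUMPTION 1. For all $0\le t\le t+s\le T$,

$$|b_t|\le L,\qquad c_t\le1,\qquad \mathbb E\big((c_{t+s}-c_t)^2\big)\le Ls.\tag{3}$$

The bound $c_t\le1$ fixes the unit in which $X$ is measured. The volatility may vanish, be correlated with $X$, and jump with $X$.

Call $g$ a *test function* if it is $C^1$, with $|g(x)|\le1\wedge x^2$ and $|g'(x)|\le1\wedge|x|$. For two Lévy measures, set

$$d(F,F')=\sup\Big\{u^\beta\Big|\int g(x/u)\,(F-F')(dx)\Big|:\ u\in(0,1],\ g\text{ a test function}\Big\}.\tag{4}$$

ASSUMPTION 2. For all $u\in(0,1]$ and $0\le t\le t+s\le T$,

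$$\overline F_t(u)\le Lu^{-\beta},\qquad \mathbb E\big(d(F_{t+s},F_t)\big)\le Ls^{\beta/4}.\tag{5}$$

We denote by $\mathcal S(\beta)$ the class of processes satisfying both assumptions.

REMARK 1. The measures $F_t$ may be asymmetric, atomic or lacunary, and need not be regularly varying. For example, let $F$ be any Lévy measure with bounded support and $\overline F(u)=O(u^{-\beta})$. Let $F_t$ be $a_t$ times the image of $F$ under $x\mapsto\gamma_tx$, where $a\ge0$ and $\gamma$ are bounded, predictable and $1/2$-Hölder in $L^1$. Then (5) holds for some $L$, because $|g(\gamma x)-g(\gamma'x)|\le K(1\wedge|\gamma-\gamma'|x^2)$. Compared with Aït-Sahalia and Jacod (2009), we drop the stable shape but require some regularity in time.

2.2. *Defining the resolution limit.* Let $\mathcal C$ be the set of bounded continuous functions that vanish on $[-1,1]$. The jumps at scale $u$ are described by the counts

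$$N(f,u)=\sum_{t\le T}f(\Delta X_t/u),\qquad f\in\mathcal C.\tag{6}$$

A positive sequence $u_n\to0$ is *resolved* over $\mathcal S(\beta)$ if, for every $f\in\mathcal C$, there are estimators $\widehat N_n$ such that

$$\sup_{X\in\mathcal S(\beta)}\mathbb P\big(u_n^\beta\,|\widehat N_n-N(f,u_n)|>\eta\big)\to0\qquad\text{for all }\eta>0.\tag{7}$$

When the count is actually of order $u_n^{-\beta}$, (7) says that the relative error tends to 0. The activity at scale $u_n$, measured by $\log_2(N(f,u_n)/N(f,2u_n))$, can then be estimated as well, whether or not it converges.

2.3. *The estimators.* Fix an integer $m\ge1/(2-\beta)$, so that $m=1$ is allowed when $\beta\le1$, and a number $\theta\in(0,1/m)$. We replace the indicator function of the large increments by an entire function $H$ which is real on $\mathbb R$ and satisfies

$$\begin{gathered}H(0)=H'(0)=H''(0)=0,\\ |H(z)|\le M_0\,e^{\theta|z|^2/2},\qquad |H(z)|\le M_1\,e^{\theta(\operatorname{Im}z)^2/2}\qquad(z\in\mathbb C).\end{gathered}\tag{8}$$

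The function $H$ and the numbers $M_0,M_1$ will depend on $n$. With $Z$ standard normal and $|\rho|\le m$, put

$$H_\rho(y)=\mathbb E\big(H(y+\sqrt{-\rho}\,Z)\big).\tag{9}$$

For $\rho>0$ the added noise is imaginary, and it undoes a Gaussian convolution of variance $\rho$, as in Stefanski (1989).

Let $t_i=i\Delta_n$ and $k_n=\lceil\Delta_n^{-1/2}\rceil$. As in Jacod and Todorov (2014), we estimate the spot variance from a local characteristic function:

$$\hat c_i=-2\log\Big(e^{-1/2}\vee\frac1{k_n}\sum_{j=i-k_n+1}^i\cos\frac{X_{t_j}-X_{t_{j-1}}}{\sqrt{\Delta_n}}\Big)\in[0,1].\tag{10}$$

Our statistic is

$$\widehat V_n(H)=\sum_{i=k_n}^{[T/\Delta_n]-m}\ \sum_{k=1}^m\frac{(-1)^{k+1}}k\binom mk\,H_{k\hat c_i}\Big(\frac{X_{t_{i+k}}-X_{t_i}}{\sqrt{\Delta_n}}\Big).\tag{11}$$

The weights are those of Bull (2016). They cancel the effect of several jumps falling in one interval, and here they also cancel the leading effects of the error in $\hat c_i$. The target of (11) is $V_n(H)=\int_0^T\!\int H(x/\sqrt{\Delta_n})\,F_t(dx)\,dt$.

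2.4. *Properties of the estimators.* All our upper bounds come from one inequality.

PROPOSITION 1. *There is a constant $K$, depending only on $(\beta,L,T,m,\theta)$, such that for all large $n$, all $X\in\mathcal S(\beta)$ and all $H$ satisfying* (8),

$$\mathbb E\big|\widehat V_n(H)-V_n(H)\big|\le K\big(\Delta_n^{-1/2}M_0+l_n\Delta_n^{-\beta/4}M_1\big).\tag{12}$$

The first term is the cost of the Brownian part, and the second is the cost of the jumps. The counts to be estimated are of order $\Delta_n^{-\beta/2}$, up to logarithms. So $M_0$ may be large when $\beta>1$, but must be small when $\beta<1$.

For $\beta<1$, this leads to an extremal problem. With $z=x+\mathrm iy$, set

$$\Phi(z)=y^2+\min\big(x^2-(1-\beta),\ \beta/2\big).\tag{13}$$

Call $(P,\Lambda)$ *admissible* if $\Lambda>0$ and $P$ is entire, with $|P|\le e^{\Lambda\Phi}$ on $\mathbb C$ and $|P|\le1$ on $\mathbb R$. Define

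$$\Psi(x)=\sup_{(P,\Lambda)\text{ admissible}}\frac{\log|P(x)|}\Lambda,\qquad\kappa(\beta)=\inf\{x>0:\Psi(x)=0\}.\tag{14}$$

If $(P,\Lambda)$ is admissible, so is $(P(\cdot/\lambda),\Lambda)$ for $\lambda>1$. Hence $\Psi$ is nonpositive and nondecreasing on $(0,\infty)$.

THEOREM 1. *Let $u_n\to0$.*

(a) *If $\beta>1$, then $u_n$ is resolved over $\mathcal S(\beta)$ if and only if $u_n/\sqrt{\Delta_n/l_n}\to\infty$.*

(b) *If $\beta=1$, then $u_n$ is resolved if and only if $u_n/\sqrt{\Delta_n}\to\infty$.*

(c) *If $\beta<1$, then $u_n$ is resolved if $\liminf u_n/\sqrt{\Delta_nl_n}>\kappa(\beta)$, and it is not resolved if $\liminf u_n/\sqrt{\Delta_nl_n}<\kappa(\beta)$.*

*The positive statements are achieved by statistics of the form* (11). *The negative statements hold already for symmetric Lévy processes with $c=1$ known and index exactly $\beta$.*

REMARK 2. When $c=1$, about $\Delta_n^{-1+x^2/2}$ Brownian increments exceed $x\sqrt{\Delta_nl_n}$. They outnumber the jumps of that size when $x<\sqrt{2-\beta}$. For $\beta>1$, Theorem 1 goes below this barrier by a factor of almost $l_n$.

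**3. Jumps of finite variation.** We have no closed form for $\kappa(\beta)$, but it lies in a narrow range.

PROPOSITION 2. *For $0<\beta<1$,*

$$\frac4\pi(1-\beta)\le\kappa(\beta)^2\le2(1-\beta).\tag{15}$$

*If $\beta<2/3$, we also have $\kappa(\beta)\ge\sqrt{2-\beta}-\sqrt{\beta/2}$.*

For comparison, take $n$ standard normal variables and shift $n^{\beta/2}$ of them by $x\sqrt{\log n}$. By Ingster (1997) and Donoho and Jin (2004), the threshold in $x$ for detecting the presence of the shifts is $\sqrt{1-\beta}$ if $\beta\ge1/2$, and $\sqrt2-\sqrt\beta$ if $\beta<1/2$. The threshold for locating them is $\sqrt{2-\beta}$. Proposition 2 places $\kappa(\beta)$ strictly between these two thresholds for every $\beta\in(0,1)$.

**4. The jump activity index.** Let $0<\beta'<\beta<2$. We denote by $\mathcal S(\beta,\beta')$ the class of $X\in\mathcal S(\beta)$ for which there are random variables $\alpha\in(\beta',\beta]$ and $\bar A\in[1/L,L]$ with

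$$\Big|\int_0^T\overline F_t(u)\,dt-\bar A\,u^{-\alpha}\Big|\le Lu^{-\beta'},\qquad u\in(0,1].\tag{16}$$

Then $\alpha=\beta_T$ almost surely, and $\beta$ is only an upper bound for the unknown index. Condition (16) is a time-integrated version of the tail estimate (47) in Aït-Sahalia and Jacod (2009).

Let $S(z)=(1-z^{-1}\sin z)^2$, and choose $H$ as follows.

- If $\beta'>1$, take $H(z)=S(z/r)$ with $r^2=8m/((\beta'-1)l_n)$.
- If $\beta'=1$, take $H(z)=S(z/r)$ with $r=1$.
- If $\beta'<1$, take $H(z)=S(z/r)\Theta(z)$ with $r^2=4ml_n$, where $\Theta$ is the convolution of $1_{\{|x|\ge r\}}$ with the $\mathcal N(0,2m)$ density.

Then set

$$\hat\beta_n=\log_2\frac{\widehat V_n(H)}{\widehat V_n(H(\cdot/2))},\tag{17}$$

projected onto $[0,2]$, and equal to 0 if the logarithm is undefined.

THEOREM 2. (a) *If $\beta<2\beta'$, then*

$$\limsup_n\ \sup_{X\in\mathcal S(\beta,\beta')}\mathbb E\bigg(\frac{|\hat\beta_n-\beta_T|}{w_n(\beta')^{\beta_T-\beta'}}\bigg)<\infty.\tag{18}$$

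(b) *If $L\ge2\vee(2/T)$, then for every sequence of estimators the supremum in* (18) *is bounded away from 0 as $n\to\infty$. This remains true if the supremum is restricted to Lévy processes with $c=1$ and index in any given neighborhood of any given $\alpha\in(\beta',\beta]$.*

REMARK 3. The condition $\beta<2\beta'$ is automatic when $\beta'\ge1$. At a cutoff $u$, the remainder in (16) can create a bias of order $u^{\beta_T-\beta'}$. When $\beta'>1$, the rate (18) is smaller, by a factor $l_n^{\beta_T-\beta'}$, than this bias at the lowest cutoff allowed by Remark 2.

**5. Technical results and proofs.** We drop the index $n$ from $\Delta_n,l_n,u_n$, and we suppose $n$ large. The constant $K$ may change from line to line and does not depend on $n$ or $X$. We write $\mathbb E_t$ for the expectation given $\mathcal F_t$, $\phi$ for the standard normal density, and $\|G\|_j=\max_{i\le j}\sup_{\mathbb R}|G^{(i)}|$. By (5),

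$$\int(1\wedge x^2/v^2)\,F_t(dx)\le Kv^{-\beta}\quad(0<v\le1),\qquad\text{hence }d(F_t,0)\le K.\tag{19}$$

5.1. *Estimates for semimartingales.* Let $\chi$ be an odd $C^1$ function with compact support, equal to the identity on $[-1,1]$. We use the truncation function $\chi_\beta=\chi$ if $\beta\ge1$, and $\chi_\beta=0$ if $\beta<1$. This changes $b$ by a bounded amount. Set

$$\mathcal L_FG(y)=\Delta\int\Big(G\big(y+\tfrac x{\sqrt\Delta}\big)-G(y)-G'(y)\tfrac{\chi_\beta(x)}{\sqrt\Delta}\Big)F(dx).$$

Fix $t$, let $Y_\tau=(X_{t+\tau\Delta}-X_t)/\sqrt\Delta$, and write $s=t+\tau\Delta$. If $g(\tau,y)$ is $\mathcal F_t$-measurable and $C^{1,2}$, and is bounded together with these derivatives, Itô's formula gives

$$\mathbb E_t\,g(k,Y_k)=g(0,0)+\int_0^k\mathbb E_t\Big[\big(\partial_\tau g+\sqrt\Delta\,b_sg'+\tfrac12c_sg''+\mathcal L_{F_s}g\big)(\tau,Y_\tau)\Big]d\tau.\tag{20}$$

Finally, let $\varepsilon_n=\Delta^{1-\beta/2}$ if $\beta\ne1$, and $\varepsilon_n=l\sqrt\Delta$ if $\beta=1$.

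LEMMA 1. *If $F$ and $F'$ satisfy the tail bound in* (5), *then*

$$\|\mathcal L_FG-\mathcal L_{F'}G\|_0\le K\varepsilon_n\|G\|_2\,d(F,F'),\qquad\|\mathcal L_FG\|_j\le K\varepsilon_n\|G\|_{j+2}.\tag{21}$$

PROOF. With $v=\sqrt\Delta$, the integrand defining $\mathcal L_FG(y)$ is

$$g(x/v)+v^{-1}G'(y)\big(v\chi(x/v)-\chi_\beta(x)\big),$$

where $g(w)=G(y+w)-G(y)-G'(y)\chi(w)$ is $K\|G\|_2$ times a test function. The first term contributes at most $K\Delta v^{-\beta}\|G\|_2\,d(F,F')$ to the difference.

Next, $v\chi(x/v)-\chi_\beta(x)$ is a telescoping sum of terms $\pm(v'\chi(x/v')-v''\chi(x/v''))$ with $v''\le v'\le2v''$. The scales $v'$ run dyadically between $v$ and 1 if $\beta\ge1$, and between 0 and $v$ if $\beta<1$. Each term is $Kv'$ times a test function of $x/v'$. The sum of the numbers $v'^{\,1-\beta}$ is at most $Kv^{1-\beta}$ if $\beta\ne1$, and $Kl$ if $\beta=1$. This proves the first bound.

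The second follows from (19), because $\mathcal L_F$ commutes with differentiation. □

LEMMA 2. *We have $|\hat c_i-c_{t_i}|\le K\varepsilon_n+R_i$, where $0\le R_i\le1$ and $\mathbb E(R_i^2)\le K\sqrt\Delta$.*

PROOF. Applying (20) and (21) to $g=e^{c_t\tau/2}\cos y$ gives

$$\big|\mathbb E_t\cos Y_1-e^{-c_t/2}\big|\le K\Big(\varepsilon_n+\sqrt\Delta+\int_0^1\mathbb E_t|c_s-c_t|\,d\tau\Big).$$

Use this for each of the $k_n$ increments in (10). The martingale part of their average has $L^2$ norm at most $k_n^{-1/2}$. By (3), replacing each $c_{t_{j-1}}$ by $c_{t_i}$ costs at most $K\sqrt{k_n\Delta}$ in $L^2$. So the average differs from $e^{-c_{t_i}/2}$ by at most $K\varepsilon_n$ plus a variable with $L^2$ norm at most $K\Delta^{1/4}$. The function applied to it in (10) is Lipschitz, and $|\hat c_i-c_{t_i}|\le1$. □

LEMMA 3. *Assume* (8). *Then $\partial_\rho H_\rho=-\frac12H_\rho''$. After a slight increase of $\theta$, keeping $\theta m<1$, we have for $|\rho|\le m$, $j\le2m+4$ and $y\in\mathbb R$*

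$$|H_\rho^{(j)}(y)|\le K\min\Big(M_1,\ M_0\exp\frac{\theta y^2}{2(1+\theta\rho)}\Big).\tag{22}$$

PROOF. By Cauchy's inequalities on unit circles, the derivatives of $H$ satisfy the growth bounds in (8), with a slightly larger $\theta$ and an extra factor $K$. So it is enough to treat $j=0$. The differential equation follows by Gaussian integration by parts for $\rho\ne0$, and by continuity at $\rho=0$.

The bound by $M_1$ is immediate from (9). For $\rho\le0$, the other bound is a Gaussian integral. For $\rho>0$, a shift of contour gives, for every real $w$,

$$H_\rho(y)=\frac1{\sqrt{2\pi\rho}}\int H(w+\mathrm i\xi)\,e^{(w-y+\mathrm i\xi)^2/(2\rho)}\,d\xi .$$

The modulus is at most $M_0(1-\theta\rho)^{-1/2}\exp\big(\theta w^2/2+(w-y)^2/(2\rho)\big)$. Take $w=y/(1+\theta\rho)$. □

For the rest of this subsection, $t=t_i$, $\hat c=\hat c_i$, $1\le k\le m$, and

$$\rho(\tau)=k\hat c-(k-\tau)c_t=\tau c_t+k(\hat c-c_t),\qquad0\le\tau\le k.$$

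Note that $\tau-m\le\rho(\tau)\le m$.

LEMMA 4. *For $j\le2$, we have $\mathbb E\big(H^{(j)}_{\rho(\tau)}(Y_\tau)^2\big)\le K(M_0^2+\varepsilon_nM_1^2)$.*

PROOF. Write $\rho=\rho(\tau)$. Split $Y$ into its drift, which is smaller than 1, its continuous martingale part $Y^c$, and its jump part $Y^d$. Apply Itô's formula and (21) to a fixed smooth function of $Y^d$ that lies in $[0,1]$, vanishes at 0 and equals 1 outside $[-1,1]$. This gives $\mathbb P(|Y^d_\tau|>1)\le K\varepsilon_n$.

For a small constant $\delta>0$, put

$$B_1=\{|Y^d_\tau|>1\}\cup\Big\{\int_0^m|c_{t+\tau'\Delta}-c_t|\,d\tau'>\delta\Big\},\qquad B_2=\{|\hat c-c_t|>\delta\}\in\mathcal F_t.$$

By (3) and Lemma 2, $\mathbb P(B_1)\le K\varepsilon_n$ and $\mathbb P(B_2)\le K\sqrt\Delta$. The set $B_1$ contributes at most $K\varepsilon_nM_1^2$. Outside $B_1$, we have $Y_\tau^2\le(1+\delta)(Y^c_\tau)^2+K$.

If $\lambda$ and $v$ are nonnegative and $\mathcal F_t$-measurable, with $2\lambda v<1$, then

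$$\mathbb E_t\big(e^{\lambda(Y_\tau^c)^2}1_{\{\langle Y^c\rangle_\tau\le v\}}\big)\le(1-2\lambda v)^{-1/2}.\tag{23}$$

Indeed, the exponential supermartingale gives $\mathbb E_t(e^{\xi Y^c_\tau}1_{\{\langle Y^c\rangle_\tau\le v\}})\le e^{\xi^2v/2}$, and we integrate in $\xi$ against $\mathcal N(0,2\lambda)$.

On $B_1^c\cap B_2^c$, we have $\langle Y^c\rangle_\tau\le v:=\rho+(m+1)\delta$. Square the second bound in (22), and take $\lambda=(1+\delta)\theta/(1+\theta\rho)$. Since $2\theta\rho/(1+\theta\rho)\le2\theta m/(1+\theta m)<1$, the number $2\lambda v$ stays bounded away from 1 if $\delta$ is small. The contribution is at most $KM_0^2$.

On $B_1^c\cap B_2$, use the product of the two bounds in (22), with $v=\tau$ and $\lambda=(1+\delta)\theta/(2(1+\theta\rho))$. Since $\rho\ge\tau-m$, we have $2\lambda v\le(1+\delta)\theta m<1$. The contribution is at most $K\mathbb P(B_2)M_0M_1\le K(M_0^2+\Delta M_1^2)$. □

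PROOF OF PROPOSITION 1. Let $\zeta_i$ be the $i$th term of the outer sum in (11), and let $\mathcal L=\mathcal L_{F_t}$. The operator $e^{\tau\mathcal L}$ is the convolution with a probability measure. Hence (21) gives $\|e^{\tau\mathcal L}G-G\|_j\le K\varepsilon_n\|G\|_{j+2}$ for $\tau\le m$.

(1) *Freezing the characteristics.* The function $g(\tau,\cdot)=e^{(k-\tau)\mathcal L}H_{\rho(\tau)}$ solves $\partial_\tau g+\frac12c_tg''+\mathcal Lg=0$, and $g(k,\cdot)=H_{k\hat c}$. Put

$$h(\tau)=\big(e^{\tau\mathcal L}H_{\tau(\hat c-c_t)}\big)(0),\qquad0\le\tau\le m,$$

so that $g(0,0)=h(k)$. By (20),

$$\mathbb E_tH_{k\hat c}(Y_k)-h(k)=\int_0^k\mathbb E_t\Big[\big(\sqrt\Delta\,b_sg'+\tfrac12(c_s-c_t)g''+(\mathcal L_{F_s}-\mathcal L_{F_t})g\big)(\tau,Y_\tau)\Big]d\tau.$$

For $j=1,2$, the functions $g^{(j)}$ and $H^{(j)}_{\rho(\tau)}$ differ by at most $K\varepsilon_nM_1$. Lemma 4, the Cauchy–Schwarz inequality, (3), (5) and (21) therefore bound the $L^1$ norm of the right side by

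$$K\big(\sqrt\Delta\,M_0+\sqrt{\Delta\varepsilon_n}\,M_1+\varepsilon_n\Delta^{\beta/4}M_1\big).\tag{24}$$

(2) *Extrapolation.* We have $h^{(j)}(\tau)=(\mathcal A^je^{\tau\mathcal L}H_{\tau(\hat c-c_t)})(0)$, where $\mathcal A=\mathcal L+\frac12(c_t-\hat c)\partial_y^2$. By (8), $h(0)=0$ and

$$h'(0)=\mathcal LH(0)=\Delta\int H(x/\sqrt\Delta)\,F_t(dx).$$

Lagrange interpolation at $0,1,\dots,m$ gives

$$\Big|\sum_{k=1}^m\frac{(-1)^{k+1}}k\binom mkh(k)-h'(0)\Big|\le\sup_{[0,m]}|h^{(m+1)}|.$$

Expand $\mathcal A^{m+1}$, and separate the one term that contains no factor $\mathcal L$. By (21) and (22),

$$|h^{(m+1)}|\le K|\hat c-c_t|^{m+1}M_0+K\varepsilon_n\big(|\hat c-c_t|+\varepsilon_n\big)^mM_1.$$

Since $m(1-\beta/2)\ge1/2$, Lemma 2 gives $\mathbb E|\hat c-c_t|^{m+1}\le K\sqrt\Delta$. It also bounds $\mathbb E\big((|\hat c-c_t|+\varepsilon_n)^m\big)$ by $K\sqrt\Delta$ if $m\ge2$, and by $K\Delta^{1/4}$ if $m=1$, in which case $\beta\le1$. Both bounds are at most $K\Delta^{\beta/4}$. So the extrapolation error is also bounded in $L^1$ by (24).

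(3) *Summation.* By (5) and (21), replacing $\mathcal L_{F_t}H(0)$ by $\int_0^1\mathcal L_{F_s}H(0)\,d\tau$ costs at most (24) once more. The $O(\Delta^{-1/2})$ intervals omitted from (11) contribute at most $K\Delta^{-1/2}\varepsilon_nM_1$ to $V_n(H)$. Adding up,

$$\mathbb E\Big|\sum_i\mathbb E_{t_i}\zeta_i-V_n(H)\Big|\le K\big(\Delta^{-1/2}M_0+l\Delta^{-\beta/4}M_1\big).$$

Finally, the variables $\zeta_i-\mathbb E_{t_i}\zeta_i$ are martingale increments along each residue class of $i$ modulo $m$. By Lemma 4 with $\tau=k$, their sum has $L^2$ norm at most $K\Delta^{-1/2}(M_0+\sqrt{\varepsilon_n}M_1)$. This proves (12). □

5.2. *Estimates for entire functions.* Here $\beta<1$, $a=1-\beta$, $a'=\beta/2$ and $z=x+\mathrm iy$. For an admissible pair, $U=\Lambda^{-1}\log|P|$ is subharmonic.

PROOF OF PROPOSITION 2. If $x_0^2=2a$, then $x^2+(x-x_0)^2\ge a$ for all $x$. So $(e^{-(z-x_0)^2},1)$ is admissible, and $\Psi(x_0)=0$. This is the upper bound.

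Now take $x_0^2=4a/\pi$ and $z=x_0\cosh(s+\mathrm it)$, with $s\in\mathbb R$ and $0\le t\le\pi/4$. Then $|z|^2=x_0^2(\cosh2s+\cos2t)/2$. For any admissible pair, the function

$$U(z)-\tfrac12x_0^2\cosh2s\,\sin2t+x_0^2\,t$$

is subharmonic in the strip, nonpositive on both edges, and at most $Ke^{2|s|}$. The strip has width $\pi/4$, so the Phragmén–Lindelöf principle makes the function nonpositive throughout. At $s=0$, we get $\Psi(x_0\cos t)\le x_0^2(\frac12\sin2t-t)<0$ for $0<t<\pi/4$. Hence $\kappa(\beta)\ge x_0$.

For the last claim, apply the three lines theorem to $P(z)e^{\Lambda z^2}$. It shows that $W(x)=\sup_y(U(z)+x^2-y^2)$ is convex. With $x_1^2=(a+a')/2$, we have $W(x_1)\le a'$ and $W(2x_1)\le4x_1^2+a'$. Thus, for $x_1\le x\le2x_1$,

$$U(x)\le W(x)-x^2\le a'-(2x_1-x)^2.$$

If $\beta<2/3$, then $x_1<2x_1-\sqrt{a'}$, and $\Psi<0$ between these two points. So $\kappa(\beta)\ge2x_1-\sqrt{a'}$, which is the claim. □

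Above $\kappa(\beta)$, we need a peak function that satisfies the constraints with room to spare. For $\theta<1$, set

$$\Phi_\theta(z)=\min\big(\theta|z|^2-a/\theta,\ \theta(y^2+a')\big).$$

LEMMA 5. *Let $C>\kappa(\beta)$. There are $\theta<1$, $x_*\in(0,C)$, $\Lambda_*>0$, $\gamma_*>0$ and an entire function $Q$ such that $Q(x_*)=1$ and*

$$0\le Q(x)\le e^{-\gamma_*(x-x_*)^2}\ \text{ on }\mathbb R,\qquad|Q|\le e^{\Lambda_*\Phi_\theta}\ \text{ on }\mathbb C.$$

PROOF. Choose $x_0>0$ and $\lambda>1$ with $\Psi(x_0)=0$ and $\lambda x_0<C$. For any admissible pair, the three lines theorem gives $U(z)\le2\sqrt{a'}|y|$ when $|y|\le\sqrt{a'}$. Therefore

$$\lambda U(z/\lambda)\le\begin{cases}2\sqrt{a'}|y|,&|y|\le\lambda\sqrt{a'},\\ y^2/\lambda+\lambda a',&|y|\ge\lambda\sqrt{a'},\end{cases}$$

and both expressions are at most $y^2+a'$. We also have $\lambda U(z/\lambda)\le|z|^2/\lambda-\lambda a$. With $\theta_1=\lambda^{-1/2}$ and $\Lambda_1=\theta_1\Lambda$, it follows that $|P(z/\lambda)|\le e^{\Lambda_1\Phi_{\theta_1}(z)}$.

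Fix $\theta\in(\theta_1,1)$, and then $\gamma>0$ such that $\Phi_\theta-\Phi_{\theta_1}\ge2\gamma(1+y^2)$. For a small $\delta\in(0,\gamma\theta_1]$, take an admissible pair with $|P(x_0)|\ge e^{-\delta\Lambda}$, and set

$$P_1(z)=P(z/\lambda)\,e^{-\gamma\Lambda_1(z-\lambda x_0)^2}.$$

The maximum $\mu$ of $|P_1|$ on $\mathbb R$ is at least $e^{-\delta\Lambda}\ge e^{-\gamma\Lambda_1}$. It is attained at a point $x_*$ with $(x_*-\lambda x_0)^2\le\delta/(\gamma\theta_1)$, so $x_*\in(0,C)$ if $\delta$ is small.

The function $P_2(z)=\mu^{-1}P_1(z)e^{-\gamma\Lambda_1(z-x_*)^2}$ satisfies $|P_2|\le e^{\Lambda_1(\Phi_{\theta_1}+\gamma+2\gamma y^2)}\le e^{\Lambda_1\Phi_\theta}$. Take $Q(z)=P_2(z)\overline{P_2(\bar z)}$. □

5.3. *Estimates for Lévy processes.* Let $F^0,F^1$ be symmetric Lévy measures. We write $\mathrm{TV}$ for the total variation distance between the laws of the observations of the two Lévy processes with triplets $(0,1,F^0)$ and $(0,1,F^1)$.

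LEMMA 6. *Let $D=F^1-F^0$.*

(a) *If $D$ is carried by $[-v,v]$, then $\mathrm{TV}\le K\Delta^{-1/2}e^{v^2/(2\Delta)}\int x^2|D|(dx)$.*

(b) *If $\int(x^2\wedge|x|)\,F^j(dx)\le K$ for $j=0,1$, and $\int(1-\cos\xi x)\,D(dx)=0$ for $|\xi|\le3\sqrt{l/\Delta}$, then $\mathrm{TV}\le K\Delta$.*

PROOF. Under the Lévy measure $F^0+\lambda D$, with $\lambda\in[0,1]$, an increment divided by $\sqrt\Delta$ has a density $p_\lambda=\phi*\Pi_\lambda$, where $\Pi_\lambda$ is the law of its jump part.

(a) Differentiating the characteristic function gives $\partial_\lambda p_\lambda=g*\Pi_\lambda$, where

$$g=\sum_{j\ge2,\ j\text{ even}}\frac{\mu_j}{j!}\,\phi^{(j)},\qquad\mu_j=\Delta\int(x/\sqrt\Delta)^j\,D(dx).$$

By the Cauchy–Schwarz inequality and the orthogonality of the Hermite polynomials,

$$\int\frac{(\partial_\lambda p_\lambda)^2}{p_\lambda}\le\int\frac{g^2}\phi=\sum_j\frac{\mu_j^2}{j!}\le e^{v^2/\Delta}\Big(\int x^2|D|(dx)\Big)^2.$$

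Integrating in $\lambda$ bounds the squared Hellinger distance between $p_0$ and $p_1$ by the right side. The squared Hellinger distance is subadditive over the $[T/\Delta]$ increments, and the claim follows.

(b) The Fourier transforms of $p_0$ and $p_1$ agree on $[-3\sqrt l,3\sqrt l]$ and are bounded by $e^{-\xi^2/2}$. Hence $\sup|p_1-p_0|\le K\Delta^{9/2}$. Both densities have a first absolute moment at most $K$. Splitting at $\Delta^{-2}$ gives $\int|p_1-p_0|\le K\Delta^2$. Now sum over the increments. □

From now on, $r=u/\sqrt\Delta$. We say that the sequence $u=u_n$ has property (P) if there are $f\in\mathcal C$ and $\eta>0$ such that, for all large $n$, two symmetric Lévy measures can be found with

$$\overline F{}^{\,j}(v)\le\tfrac L2v^{-\beta}\ \ (v>0),\qquad\mathrm{TV}\le\tfrac12,\qquad\Big|\int f(x/u)\,(F^1-F^0)(dx)\Big|\ge\eta u^{-\beta}.$$

LEMMA 7. *Let $\beta<1$ and $0<C'\le C<\kappa(\beta)$. If $C'\sqrt l\le r\le C\sqrt l$, then* (P) *holds.*

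PROOF. Choose $\lambda>1$ with $\lambda C<\kappa(\beta)$, and an even $f\in\mathcal C$ with $0\le f\le1$ and $f(\lambda)=1$. For a small constant $\eta_0>0$, put

$$p=\Delta u^{-\beta},\qquad\omega(x)=1+|x|/r,\qquad\nu(dx)=\eta_0\,p\,r^{-1}\omega(x)^{-1-\beta}dx,\qquad q=\phi+\nu*\phi.$$

Then $q\ge\phi$ and $q\ge p/(Kr\omega^2)$. For a finitely supported signed measure $\mu$, define $\mu^\star=\mu*\phi-\mu(\mathbb R)\phi$ and

$$N_1(\mu)=\int\omega\,d|\mu|,\qquad N_2(\mu)=p\Delta^{-1/2}\Big(\int(\mu^\star)^2/q\Big)^{1/2}.$$

(1) Let $\eta_1=1/(4+4\lambda)$. We claim that, for all large $n$, some $\mu$ satisfies

$$N_1(\mu)+N_2(\mu)\le1,\qquad\int f(x/r)\,\mu(dx)\ge\eta_1.\tag{25}$$

Suppose that this fails for infinitely many $n$. For those $n$, we have $|\int f(x/r)\mu(dx)|\le\eta_1(N_1(\mu)+N_2(\mu))$ for all $\mu$. Regard the left side as the modulus of a linear form on the graph of $\mu\mapsto p\Delta^{-1/2}\mu^\star$, and extend this form by the Hahn–Banach theorem. We obtain a function $h$ with $\int h^2q\le\eta_1^2$ and

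$$\Big|\int f(x/r)\,\mu(dx)-p\Delta^{-1/2}\int h\,\mu^\star\Big|\le\eta_1N_1(\mu)\qquad\text{for all }\mu.$$

Let $H(z)=p\Delta^{-1/2}\int h(w)\phi(w-z)\,dw$, which is entire. Taking Dirac masses for $\mu$ gives

$$|f(x/r)-H(x)+H(0)|\le\eta_1\omega(x),\qquad x\in\mathbb R.\tag{26}$$

For $z=x+\mathrm iy$, the Cauchy–Schwarz inequality gives

$$|H(z)|\le p\Delta^{-1/2}e^{y^2/2}\Big(\int\frac{\phi(w-x)^2}{q(w)}\,dw\Big)^{1/2}.$$

The two lower bounds on $q$ now yield

$$|H(z)|\le\Delta^{(1-\beta)/2}e^{|z|^2/2},\qquad|H(z)|\le Kl^{1/4}\Delta^{-\beta/4}\omega(x)\,e^{y^2/2}.\tag{27}$$

In particular $H(0)\to0$. So (26) gives $|H|\le K\omega$ on $\mathbb R$, and $H(\lambda r)\ge1/2$.

For a large constant $K_0$, set

$$P(z)=\frac{H(z\sqrt l)}{K_0\,l^{1/4}}\,\frac{\sin z}z.$$

We have $|z^{-1}\sin z|\le Ke^{|y|}/(1+|z|)$ and $\omega(x\sqrt l)\le K(1+|x|)$. Hence $|P|\le1$ on $\mathbb R$, and (27) gives $|P|\le e^{l\Phi/2+|y|-2}$ on $\mathbb C$. Since $|y|\le\Phi+2$, the pair $(P,l/2+1)$ is admissible.

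At the point $x_n=\lambda r/\sqrt l\le\lambda C<\sqrt2$, we have $|P(x_n)|\ge1/(Kl^{1/4})$. Thus $\Psi(\lambda C)\ge\Psi(x_n)\ge-K(\log l)/l$. Letting $n\to\infty$ gives $\Psi(\lambda C)=0$, which contradicts $\lambda C<\kappa(\beta)$. This proves the claim.

(2) By symmetrization, we may take $\mu$ symmetric in (25). Let $\mu=\mu^+-\mu^-$ be its Jordan decomposition, and put $\nu^\pm=\nu+\eta_0p\mu^\pm$. Let $F^1$ and $F^0$ be the images of $\nu^+/\Delta$ and $\nu^-/\Delta$ under $x\mapsto x\sqrt\Delta$, with any atom at 0 removed.

We have $\mu^\pm(|x|>v)\le1/\omega(v)\le(r/v)^\beta$, and $\nu(|x|>v)\le2\eta_0p(r/v)^\beta/\beta$. So the tail bounds in (P) hold for small $\eta_0$. The last condition in (P) holds with $\eta=\eta_0\eta_1$.

The law of a normalized increment is within $Kp^2$, in total variation, of the density

$$q^\pm=(1-\nu^\pm(\mathbb R))\phi+\nu^\pm*\phi\ge q/2.$$

Moreover $q^+-q^-=\eta_0p\mu^\star$, so (25) gives $\int(q^+-q^-)^2/q^-\le2\eta_0^2\Delta$. Therefore $\mathrm{TV}\le\eta_0\sqrt{2T}+Kp^2/\Delta$. Since $p^2/\Delta\le\Delta^{1-\beta}\to0$, this is less than $1/2$ if $\eta_0$ is small. □

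5.4. *Proofs of the main theorems.* For $f\in\mathcal C$, let $V(f,u)=\int_0^T\!\int f(x/u)F_t(dx)\,dt$. This is the compensator of $N(f,u)$, so

$$\mathbb E\big((N(f,u)-V(f,u))^2\big)\le Ku^{-\beta}.\tag{28}$$

We may therefore replace $N$ by $V$ in (7). We also use the following facts about $S$. It is positive on $\mathbb R\setminus\{0\}$, bounded away from 0 outside $[-1,1]$, and

$$|S(z)|\le K(1\wedge|z|^4)\,e^{2|\operatorname{Im}z|},\qquad|S'(x)|\le K(|x|^3\wedge|x|^{-1}).\tag{29}$$

PROOF OF THEOREM 1. (1) *Reductions for the positive statements.* If $\Delta\le u^2/\log^2(1/u)$, we subsample, using as new step the largest multiple of $\Delta$ that does not exceed this bound. For the new step, $r$ is of order $l$. So we may always assume $r\le Kl$, and then $u^{-\beta}\ge\Delta^{-\beta/2}/(Kl^2)$.

It is enough to find, for each $\eta>0$, estimators with $\limsup_n\sup_Xu^\beta\,\mathbb E|\widehat N_n-V(f,u)|\le\eta$. One then lets $\eta$ tend to 0 slowly with $n$. By (5), modifying $f$ outside $[-M,M]$ by a bounded amount changes $V(f,u)$ by at most $KM^{-\beta}u^{-\beta}$. So we may assume that $f$ has compact support.

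Put $g=f/S$. We use $\widehat N_n=\widehat V_n(H)$ with $H(z)=S(z/r)P(z/r)$, where $P$ is entire and real on $\mathbb R$. By (19) and (29),

$$|V_n(H)-V(f,u)|\le Ku^{-\beta}\sup_{\mathbb R}|P-g|.$$

It remains to choose $P$ uniformly close to $g$, in such a way that the right side of (12) is $o(u^{-\beta})$.

(2) *The case $\beta\ge1$.* Let $P$ be the convolution of $g$ with the Fejér kernel of bandwidth $B$, for a large fixed $B$. Then $P$ is as close to $g$ as we wish, and $|P(z)|\le K_Be^{B|\operatorname{Im}z|}$. By (29), (8) holds with $\theta=1/(2m)$ and

$$M_0=M_1=K_B\,e^{m(B+2)^2/r^2}.$$

If $\beta>1$ and $r^2l\to\infty$, this is $\Delta^{-o(1)}$. Then (12) is at most $\Delta^{-1/2-o(1)}=o(u^{-\beta})$.

If $\beta=1$ and $r\to\infty$, the factor $|z/r|^4$ in (29) allows us to take $M_0=K_Br^{-4}$ and $M_1=K_B$. Then (12) is at most $K_B(\Delta^{-1/2}r^{-4}+l\Delta^{-1/4})=o(u^{-1})$.

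(3) *The case $\beta<1$.* Take $m=1$, and suppose that $r\ge C\sqrt l$ with $C>\kappa(\beta)$. With the notation of Lemma 5, let $j=[l/(2\Lambda_*)]$ and

$$P(z)=\frac1{Z_j}\int g(s)\,Q(x_*z/s)^j\,\frac{ds}{|s|},\qquad Z_j=\int_{1/2}^{3/2}Q(x_*w)^j\,\frac{dw}w.$$

Since $Q$ is Lipschitz near $x_*$, we have $Z_j\ge1/(Kj)$. For real $x\ne0$,

$$P(x)=\frac1{Z_j}\int g(x/w)\,Q(x_*w)^j\,\frac{dw}{|w|}.$$

The region $|w-1|>1/2$ contributes at most $Kje^{-j\gamma_*x_*^2/4}\int|g(s)|\,ds/|s|$. On the remaining region, we integrate $g(x/w)$ against a probability measure that concentrates at $w=1$. So $P\to g$ uniformly on $\mathbb R$.

In $P(z/r)$, the argument of $Q$ is $tz/\sqrt l$ for a real $t$ with $|t|\le1$, because $|s|\ge1$ on the support of $g$. The function $\Phi_\theta$ is bounded below, and $\Phi_\theta(tz)\le\Phi_\theta(z)$. Hence

$$|P(z/r)|\le Kl\exp\big(\tfrac l2\Phi_\theta(z/\sqrt l)\big).$$

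So (8) holds, with $(1+\theta)/2$ in place of $\theta$, for

$$M_0=Kl\Delta^{(1-\beta)/(2\theta)},\qquad M_1=Kl\Delta^{-\theta\beta/4}.$$

Since $\theta<1$, (12) is $O(\Delta^{-\beta/2+\delta})$ for some $\delta>0$. This is $o(u^{-\beta})$.

(4) *The negative statements.* By (28), property (P) along a subsequence rules out (7). Adding the same independent symmetric $\beta$-stable process, with a small scale, to both Lévy processes does not increase $\mathrm{TV}$. It keeps them in $\mathcal S(\beta)$ and makes both indices equal to $\beta$. So it is enough to prove (P) along a subsequence on which $u\le Cw_n(\beta)$, with $C<\kappa(\beta)$ if $\beta<1$.

Let $\beta>1$, and take a nonzero even $f\in\mathcal C$ with compact support. Its Fourier transform is analytic, so it is not carried by $[-3C,3C]$. Hence there is a real even Schwartz function $\varrho$ whose Fourier transform vanishes on $[-3C,3C]$, with $\int f\varrho\ne0$. Let $F^0$ have density $\eta_0|x|^{-1-\beta}$, and let $F^1-F^0$ have density $\eta u^{-1-\beta}\varrho(x/u)$. For small $\eta_0$, and $\eta$ small relative to $\eta_0$, we have $0\le F^1\le2F^0$, and Lemma 6(b) gives (P).

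Let $\beta\le1$. Take $F^0=0$, $F^1=\eta u^{-\beta}(\delta_{2u}+\delta_{-2u})$, and an even $f\in\mathcal C$ with $f(2)=1$. By Lemma 6(a),

$$\mathrm{TV}\le K\eta\,\Delta^{(1-\beta)/2}r^{2-\beta}e^{2r^2}.$$

For small $\eta$, this gives (P) when $\beta=1$ and $r\le C$. It also gives (P) when $\beta<1$ and $r^2\le(1-\beta)l/8$. Lemma 7 covers the remaining values of $r$. □

PROOF OF THEOREM 2. (a) Let $r$ be as in Section 4 and put $u=r\sqrt\Delta$, which is of the order of $w_n(\beta')$. We first check that (12) is at most $Ku^{-\beta'}$.

If $\beta'\ge1$, then (29) gives (8) with $\theta=1/(2m)$ and $M_0=M_1=Ke^{4m/r^2}\le K\Delta^{-(\beta'-1)/2}$. So (12) is at most $K\Delta^{-\beta'/2}\le Ku^{-\beta'}$.

If $\beta'<1$, then for $z=x+\mathrm iy$ we have

$$|\Theta(z)|\le e^{y^2/(4m)}\Theta(x),\qquad\Theta(x)\le e^{-(r-|x|)_+^2/(4m)}\le e^{-r^2/(8m)}e^{x^2/(4m)}.$$

Thus (8) holds with $\theta=3/(4m)$, $M_0=K\sqrt\Delta$ and $M_1=K$. So (12) is at most $Kl\Delta^{-\beta/4}$, which is at most $Ku^{-\beta'}$ because $\beta<2\beta'$.

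In all cases $H$ is even and $0\le H\le K$ on $\mathbb R$. By (29), and since $1/2\le\Theta\le1$ on $[r,\infty)$ and $\int|\Theta'|\le2$,

$$\int_0^\infty|H'(x)|\,x^{-\beta'}dx\le Kr^{-\beta'},\qquad I(\alpha):=\alpha\int_0^\infty H(x)\,x^{-1-\alpha}dx\ge\frac{r^{-\alpha}}K,$$

uniformly in $\alpha\in(\beta',\beta]$. The jump sizes larger than 1 contribute $O(1)$ to both $V_n(H)$ and $\bar A\Delta^{-\alpha/2}I(\alpha)$. For the others, we integrate by parts and use (16). This gives

$$\big|V_n(H)-\bar A\,\Delta^{-\alpha/2}I(\alpha)\big|\le Ku^{-\beta'}.$$

All these estimates hold for $H(\cdot/2)$ as well, with $I(\alpha)$ replaced by $2^{-\alpha}I(\alpha)$.

The numerator and denominator of (17) therefore approximate two numbers whose ratio is $2^\alpha$, and which are both at least $u^{-\alpha}/K$. The sum $\mathcal E$ of the two absolute errors satisfies $\mathbb E(\mathcal E)\le Ku^{-\beta'}$. Since $\hat\beta_n\in[0,2]$, we have $|\hat\beta_n-\alpha|\le Ku^\alpha\mathcal E$ on every path. This proves (18).

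(b) Set

$$u=\sqrt{(1-\beta')\Delta l/2},\qquad u=\sqrt\Delta,\qquad u=\tfrac13\sqrt{\Delta/l}$$

in the cases $\beta'<1$, $\beta'=1$ and $\beta'>1$, respectively. Let $\delta=\eta u^{\alpha-\beta'}$ for a small $\eta>0$, and $\alpha_1=\alpha-\delta$. Note that $u^\delta\to1$. Define

$$F^0(dx)=\frac\alpha{2T}|x|^{-1-\alpha}dx,\qquad D(dx)=\big((|x|/u)^\delta-1\big)1_{\{|x|\le u\}}F^0(dx).$$

The measure $F^0$ satisfies (16) with index $\alpha$, $\bar A=1$ and no remainder.

For $F^0+D$, use the index $\alpha_1$ and $\bar A=(\alpha/\alpha_1)u^{-\delta}\to1$. At a point $v$, the difference in (16) equals

$$u^{-\alpha}(1-\alpha/\alpha_1)\quad\text{if }v\le u,\qquad v^{-\alpha}\big(1-(\alpha/\alpha_1)(v/u)^\delta\big)\quad\text{if }u<v\le1.$$

Both are at most $K\delta u^{\beta'-\alpha}v^{-\beta'}=K\eta v^{-\beta'}$ in absolute value.

If $\beta'\le1$, take $F^1=F^0+D$. Since $\int x^2|D|(dx)\le K\eta u^{2-\beta'}$, Lemma 6(a) gives $\mathrm{TV}\le K\eta$.

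If $\beta'>1$, let $\varsigma$ be smooth and even, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. Let $\varrho$ be the function whose Fourier transform is

$$\hat\varrho(\xi)=\varsigma(u\xi)\int(1-\cos\xi x)\,D(dx).$$

We have $\hat\varrho(\xi)=\delta u^{-\alpha}G_\delta(u\xi)$, where $G_\delta$ is supported by $[-2,2]$. Its $C^3$ norm is bounded uniformly in $\delta$, because $(1-|x|^\delta)/\delta\le\log(1/|x|)$ for $|x|\le1$. Hence

$$|\varrho(x)|\le K\delta u^{-1-\alpha}(1+|x|/u)^{-3}.$$

It follows that $F^1=F^0+D+\varrho(x)\,dx$ satisfies $0\le F^1\le2F^0$, and that $\varrho$ adds at most $K\eta v^{-\beta'}$ to the remainder in (16). Since $\hat\varrho(0)=0$, we have $\int(1-\cos\xi x)(F^1-F^0)(dx)=0$ for $|\xi|\le1/u=3\sqrt{l/\Delta}$. Lemma 6(b) gives $\mathrm{TV}\to0$.

In all cases, for small $\eta$ and large $n$, both processes belong to $\mathcal S(\beta,\beta')$ and $\mathrm{TV}\le1/2$. Their indices differ by $\delta$. So any estimator errs by at least $\delta/2$, with probability at least $1/4$, for one of them. Since $\delta$ is of the order of both $w_n(\beta')^{\alpha-\beta'}$ and $w_n(\beta')^{\alpha_1-\beta'}$, the proof is complete. □
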